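\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\A}{\mathcal A}
\newcommand{\Sch}{\mathcal L}

\begin{document}
\title{Linearization of Graded Quotient Modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Arveson reduced the problem of essential normality for graded quotients
of standard Hilbert modules to the case of linear relations. We give a
short proof of this reduction, valid also for the Schatten classes. It
consists of an exchange argument for monomials and a computation with
$2\times2$ operator matrices.

Arveson's theorem also asserts that the linearized quotient is strongly
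equivalent to a shift of the original one. We show by example that this
is false in the stated generality. We prove it when the quotient is
essentially normal, when the inner product is maximally symmetric, and
in complete generality after an explicit equivalent renorming.
\end{abstract}

\maketitle

\section{Introduction}\label{S:in}

Commuting operators $T_1,\dots,T_d$ turn the Hilbert space on which they
act into a {\em Hilbert module} over $\A=\mathbb C[z_1,\dots,z_d]$. For
$p\in[1,\infty]$, the module is {\em $p$-essentially normal} if all
commutators $[T_j^*,T_k]$ lie in the Schatten class $\Sch^p$. Here
$\Sch^\infty$ denotes the compact operators, and the prefix is dropped
when $p=\infty$. Starting from an essentially normal completion $G$ of
$\A$, one wants to know if that property survives when homogeneous
relations are imposed.

Relations of high degree can be traded for linear ones by adding
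generators. Take the quotient of $\mathbb C[x,y,z]$ by $x^3+y^3-z^3$,
and discard its terms of degree $0$ and $1$. What remains is generated
by the six quadratic monomials, which we call $e_{xx},e_{xy},\dots$.
They are subject to the relation $xe_{xx}+ye_{yy}=ze_{zz}$ and to
exchange relations such as $xe_{xy}=ye_{xx}$, and all of these are
linear. The analytic question is how the norm that comes from the new
generators compares with the old one.

The main result of Arveson's paper \cite{arvQuot} addresses that
question. In terminology recalled in Section \ref{S:sm}, its Theorem 8.1
makes the following assertion.\footnote{Numbers in references to
\cite{arvQuot} are those of the arXiv version.}
\begin{enumerate}
\item[($*$)] Let $G$ be an essentially normal graded completion, and let
$H$ be the quotient of $G\otimes E$ by a graded submodule of degree
$n\geq2$. Then $H_{n-1}\oplus H_n\oplus\cdots$ is strongly equivalent to
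the quotient of some $G\otimes E'$ by a graded submodule of degree $1$.
\end{enumerate}
Corollary 8.4 there draws the intended conclusion: essential normality
need only be established for linear relations. The argument uses the
Koszul complex, a contour integral for the projection onto the image of
a submodule, and an induction that lowers the degree by one at each
step. We know of no other proof in the literature.

The purpose of this note is to replace that argument with two elementary
propositions, \ref{pbProp} and \ref{tfProp}, and to correct the
statement. {\em As it stands, $(*)$ is false}; a counterexample with
$d=n=2$ is given in Appendix \ref{S:ex}. The gap is in the proof of
\cite[Theorem 7.3]{arvQuot}, which invokes the last sentence of
\cite[Corollary 4.6]{arvQuot} without its hypothesis that one of the two
quotients be essentially normal.

The reduction itself is unharmed. Theorem \ref{liThm} proves $(*)$ for
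every $G$ with ``isomorphic'' in place of ``strongly equivalent'', and
shows that the two quotients are essentially normal together. It proves
$(*)$ exactly as stated when $H$ is essentially normal, and when $G$ is
maximally symmetric, as are the space of the $d$-shift and the Hardy and
Bergman spaces of the ball. Finally, it proves $(*)$ for all $G$ and
$H$, provided the new free module carries an explicit inner product that
is strongly equivalent to the given one.

The idea of pulling a submodule back along a row operator is Arveson's.
That high truncations of a graded module have linear presentations is
classical \cite{eisGoto}, and the Schatten class form of the reduction
was anticipated by Shalit \cite[\S5]{shalit}. What is new is the
comparison of matrix entries in Section \ref{S:tf}, the renorming, and
the counterexample. No result of \cite{arvQuot} is used in the proofs.

\section{Standard Hilbert Modules and Strong Equivalence}\label{S:sm}

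We recall the definitions of \cite{arvQuot}. Let $\A_k$ be the space of
homogeneous polynomials of degree $k$. A {\em graded completion} is a
completion $G$ of $\A$ in an inner product for which the $\A_k$ are
mutually orthogonal, the multiplications $Z_j$ by $z_j$ are bounded, and
$Z_1G+\cdots+Z_dG$ is closed. A {\em standard Hilbert module} has the
form $S=G\otimes E$ with $E$ a finite-dimensional Hilbert space, and it
is graded by $S_k=\A_k\otimes E$. An operator on $G$ and its tensor
product with $\mathbf 1_E$ are denoted by the same letter.

Submodules are closed. The {\em degree} of a graded submodule
$M=M_0\oplus M_1\oplus\cdots$ of $S$ is the least $n\geq0$ such that
$M_{k+1}=\A_1M_k$ for all $k\geq n$; it is finite by Hilbert's basis
theorem. One then calls $H=S/M$ a {\em $G$-quotient}, or more precisely
a {\em $G(n)$-quotient}. We identify $H$ with $M^\perp$, so that its
operators are the compressions of the $Z_j$. For any graded module we
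write $H_{\geq r}=H_r\oplus H_{r+1}\oplus\cdots$, and we assign degree
$0$ to $H_r$ when $H_{\geq r}$ is viewed as a graded module in its own
right.

\begin{defn}
Let $H'$, $H$ be Hilbert modules with operators $T_j'$, $T_j$. A bounded
homomorphism $U:H'\to H$ is a {\em $p$-morphism} if
$U^*T_j-T_j'U^*\in\Sch^p$ for all $j$. A {\em strong isomorphism} is an
invertible $\infty$-morphism, required to preserve degree when the
modules are graded. If one exists, $H'$ and $H$ are {\em strongly
equivalent}.
\end{defn}

We write $X\equiv Y$ when $X-Y$ is compact, unless another ideal is
named.

\begin{rem}[Invariance of essential normality]\label{smRem1}
A strong isomorphism satisfies $T_j=UT_j'U^{-1}$ and
$T_j^*\equiv UT_j'^*U^{-1}$, so it preserves essential normality.
Passing to a submodule of finite codimension changes the commutators
by operators of finite rank, so it has no effect on $p$-essential
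normality.
\end{rem}

\begin{rem}[The operator $F$]\label{smRem2}
Since $Z_1S+\cdots+Z_dS$ is closed, it equals $S_{\geq1}$. Discarding
components of low degree gives $\sum_jZ_jS_{\geq k}=S_{\geq k+1}$, and
hence
\begin{equation}\label{smEq1}
\sum_{|\alpha|=r}Z^\alpha S=S_{\geq r},\qquad r=1,2,\dots.
\end{equation}
For the same reason, the positive degree-preserving operator
$$
F=Z_1Z_1^*+\cdots+Z_dZ_d^*
$$
on $G$ has range $G_{\geq1}$. Thus $F+P_0$ is invertible, where $P_0$ is
the projection onto the constants.

One calls $G$ {\em maximally symmetric} if its inner product is
invariant under unitary changes of the variables. In that case $F$
commutes with the unitary group of $\mathbb C^d$, which acts irreducibly
on each $\A_k$. Hence $F$ is a scalar on each $\A_k$.
\end{rem}

\section{Pullbacks of Degree $1$}\label{S:pb}

Let $M\subseteq S=G\otimes E$ be a graded submodule of degree $n\geq2$,
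and put $r=n-1$. Give $\A_r$ the inner product in which the monomials
$q_\alpha=(r!/\alpha!)^{1/2}z^\alpha$, $|\alpha|=r$, are orthonormal.
Set $E'=\A_r\otimes E$ and $S'=G\otimes E'$, and consider the
multiplication map
$$
L:S'\to S_{\geq r},\qquad L(f\otimes v)=fv,\quad f\in\A,\ v\in E'.
$$
If $S'$ is viewed as a direct sum of copies of $S$, then $L$ is the row
operator with entries $q_\alpha(Z)$. It is a bounded homomorphism, it is
onto by (\ref{smEq1}), and $L(S'_k)=S_{k+r}$. Therefore $M'=L^{-1}(M)$
is a graded submodule with $L(M'_k)=M_{k+r}$.

\begin{prop}\label{pbProp}
The pullback $M'$ has degree $1$.
\end{prop}

\begin{proof}
Fix $k\geq1$ and let $R=\A_{k-1}M'_1\subseteq M'_k$. Since $M$ has
degree $n$,
$$
L(R)=\A_{k-1}M_n=M_{k+r}=L(M'_k).
$$
So $R=M'_k$ will follow once we know that $R$ contains
$S'_k\cap\ker L$.

The elements $z_i\otimes z_jw-z_j\otimes z_iw$, $w\in S_{r-1}$, are
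annihilated by $L$, hence lie in $M'_1$. Multiplying them by monomials,
we see that the class modulo $R$ of
$$
z^\alpha\otimes z^\beta e,\qquad |\alpha|=k,\quad|\beta|=r,\quad e\in E,
$$
is unchanged when a variable of $z^\alpha$ is exchanged with a variable
of $z^\beta$. That class therefore depends only on $\alpha+\beta$ and
$e$. In other words, the quotient map $S'_k\to S'_k/R$ factors through
$L$, as required.

Thus $M'$ has degree at most $1$. The degree is not $0$, because
$L(\A_1M'_0)=\A_1M_{n-1}$ differs from $L(M'_1)=M_n$ by the minimality
of $n$.
\end{proof}

\section{Morphisms in Triangular Form}\label{S:tf}

The next result contains all the operator theory we need. Its first part
is essentially \cite[Corollary 4.6]{arvQuot}, and (\ref{tfEq1}) is
Arveson's compression identity \cite[(4.2)]{arvQuot}.

\begin{prop}\label{tfProp}
Let $K'$ and $K$ be $p$-essentially normal Hilbert modules, and let
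$L:K'\to K$ be a surjective $2p$-morphism. Let $N\subseteq K$ be a
submodule, put $N'=L^{-1}(N)$, and let $U:K'/N'\to K/N$ be the
isomorphism induced by $L$.
\begin{enumerate}
\item[(i)] $K/N$ is $p$-essentially normal iff $K'/N'$ is, and then $U$
is a $2p$-morphism.
\item[(ii)] If $LL^*$ commutes modulo compact operators with the
projection onto $N$, then $U$ is an $\infty$-morphism.
\end{enumerate}
\end{prop}

\begin{proof}
Let $Y_j'$ and $Y_j$ be the operators of $K'$ and $K$. Relative to the
decompositions $K'=N'\oplus N'^\perp$ and $K=N\oplus N^\perp$,
$$
L=\begin{pmatrix}A&C\\0&U\end{pmatrix},\qquad
Y_j'=\begin{pmatrix}*&D_j'\\0&T_j'\end{pmatrix},\qquad
Y_j=\begin{pmatrix}*&D_j\\0&T_j\end{pmatrix},
$$
where $T_j'$ and $T_j$ are the operators of the quotients. Since $L$ is
onto and $N'$ is the full preimage of $N$, the operator $U$ is
invertible and $A$ is onto. In particular $A^*$ is left invertible.

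The lower right entry of $[Y_j^*,Y_k]$ is
\begin{equation}\label{tfEq1}
[T_j^*,T_k]+D_j^*D_k,
\end{equation}
and it lies in $\Sch^p$. Hence $K/N$ is $p$-essentially normal iff every
$D_j$ lies in $\Sch^{2p}$. The same holds for $K'/N'$ and the $D_j'$.

Now read off the second column of the congruence
$L^*Y_j\equiv Y_j'L^*$:
\begin{align}
A^*D_j&\equiv D_j'U^*\pmod{\Sch^{2p}},\label{tfEq2}\\
C^*D_j+U^*T_j&\equiv T_j'U^*\pmod{\Sch^{2p}}.\label{tfEq3}
\end{align}
By (\ref{tfEq2}), $D_j\in\Sch^{2p}$ iff $D_j'\in\Sch^{2p}$. When this
holds for all $j$, (\ref{tfEq3}) says that $U$ is a $2p$-morphism. That
proves (i).

The upper right entry of $LL^*$ is $CU^*$. Under the hypothesis of (ii)
it is compact, so $C$ is compact, and (\ref{tfEq3}) gives
$U^*T_j\equiv T_j'U^*$.
\end{proof}

\section{Linearizations}\label{S:li}

We keep the notation $r$, $E'$, $L$, $M'$ of Section \ref{S:pb}.

\begin{thm}[Linearization]\label{liThm}
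Let $G$ be an essentially normal graded completion, and let
$H=(G\otimes E)/M$ be a $G(n)$-quotient with $n\geq2$. Then
$H'=(G\otimes E')/M'$ is a $G(1)$-quotient, and $L$ induces a
degree-preserving isomorphism
$$
U:H'\to H_{n-1}\oplus H_n\oplus\cdots
$$
with the following properties.
\begin{enumerate}
\item[(i)] $H$ is essentially normal iff $H'$ is, and then $U$ is a
strong isomorphism. If $G$ is $p$-essentially normal, then $H$ is
$p$-essentially normal iff $H'$ is.
\item[(ii)] $U$ is a strong isomorphism whenever $F$ is a compact
perturbation of an operator that is scalar on each $\A_k$; in
particular, whenever $G$ is maximally symmetric.
\item[(iii)] Let $\tilde G$ be the space $G$ with the inner product
$\langle Bf,g\rangle$, where $B=(F+P_0)^{n-1}$. Then $\tilde G$ is an
essentially normal graded completion, strongly equivalent to $G$ by the
identity map, and $U$ is always a strong isomorphism of the
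$\tilde G(1)$-quotient $(\tilde G\otimes E')/M'$ onto $H_{\geq n-1}$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $G$ be $p$-essentially normal, where $p=\infty$ is allowed. By the
Leibniz rule the commutators $[q_\alpha(Z)^*,Z_j]$ lie in $\Sch^p$, so
$L$ is a $p$-morphism, and a fortiori a $2p$-morphism. Thus Proposition
\ref{tfProp} applies with $K'=S'$, $K=S_{\geq r}$ and $N=M_{\geq r}$, in
which case $N'=M'$ and $K/N=H_{\geq r}$. Together with Proposition
\ref{pbProp} and Remark \ref{smRem1}, this gives the first assertion
and (i).

(ii): The $Z_j$ and $Z_k^*$ commute modulo compact operators, so the
multinomial theorem gives
\begin{equation}\label{liEq1}
LL^*=\sum_{|\alpha|=r}\frac{r!}{\alpha!}Z^\alpha Z^{*\alpha}\equiv F^r
\qquad\text{on }S_{\geq r}.
\end{equation}
An operator that is scalar on each $S_k$ commutes with the projection
onto any graded submodule. Hence Proposition \ref{tfProp} (ii) applies.

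(iii): $B$ is positive, invertible and degree-preserving, so $\tilde G$
is a graded completion with an equivalent norm. Moreover, $B$ commutes
with the $Z_j$ and $Z_j^*$ modulo compact operators. The adjoint of
$Z_j$ in $\tilde G$ is $B^{-1}Z_j^*B\equiv Z_j^*$, so $\tilde G$ is
essentially normal and the identity map is a strong isomorphism. The
adjoint of $L:\tilde G\otimes E'\to S_{\geq r}$ is $B^{-1}L^*$. Hence
$L$ is still an $\infty$-morphism, and by (\ref{liEq1}),
$$
LB^{-1}L^*\equiv B^{-1}F^r\equiv\mathbf 1.
$$
Proposition \ref{tfProp} (ii) applies once more.
\end{proof}

In \cite[Definition 8.2]{arvQuot}, a {\em linearization} of $H$ is a
$G(1)$-quotient that is strongly equivalent to a submodule of finite
codimension in $H$.

\begin{cor}\label{liCor}
Let $G$ be a $p$-essentially normal graded completion,
$p\in[1,\infty]$.
\begin{enumerate}
\item[(i)] If all $G(1)$-quotients are $p$-essentially normal, then so
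are all $G$-quotients.
\item[(ii)] A $G(n)$-quotient with $n\geq1$ is essentially normal iff it
has an essentially normal linearization, and in that case all of its
linearizations are essentially normal.
\end{enumerate}
\end{cor}

\begin{proof}
A $G(0)$-quotient is a finite direct sum of copies of $G$, and a
$G(1)$-quotient is its own linearization. Everything else follows from
Theorem \ref{liThm} (i) and Remark \ref{smRem1}.
\end{proof}

\begin{rem}[Description of $G(1)$-quotients]\label{liRem}
Let $M'\subseteq G\otimes E'$ have degree $1$. After splitting off the
summand $G\otimes M'_0$ we may assume that $M'_0=0$. Then $M'$ is
generated by the elements $\sum_jz_j\otimes\zeta_j$, where
$\zeta=(\zeta_1,\dots,\zeta_d)$ runs over a subspace $W$ of $(E')^d$.
Since $\langle\xi,\sum_jz_jf\otimes\zeta_j\rangle
=\sum_j\langle Z_j^*\xi,f\otimes\zeta_j\rangle$, we obtain
$$
M'^\perp=\{\xi:(Z_1^*\xi,\dots,Z_d^*\xi)\in G\otimes W^\perp\}.
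$$
This is the description given in \cite[\S9]{arvQuot}.
\end{rem}

\section{Concluding Remarks}\label{S:cr}

When $G$ is the space of the $d$-shift, all $G$-quotients are now known
to be essentially normal, by work of Bruce and Dor-On \cite{bruceDorOn}
and of Ding, Fang and Tang \cite{dft}. Those theorems are much deeper
than anything proved here, and we have made no use of them.

Problem B of \cite{arvQuot} asks whether, for an arbitrary
$p$-essentially normal graded completion $G$, the $G(1)$-quotients are
$p$-essentially normal. The example below gives a negative answer for
$d=2$ and every $p>6$ (Remark \ref{exRem2}). By contrast, Douglas and
Sarkar \cite[Theorem 4.1]{dougSar} proved that in two variables all
quotients of an essentially normal $G$ by homogeneous ideals are
essentially normal, provided the essential spectrum of $G$ is the unit
sphere. We do not know which graded completions satisfy $(*)$ for
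every $H$.

\appendix
\section{Failure of Strong Equivalence}\label{S:ex}

We modify the weights of the $2$-shift by reciprocal factors on the two
sides of the diagonal. The factors oscillate slowly enough to keep the
module essentially normal, as in the radial examples of
\cite[Appendix A]{arvQuot}. But the quotient by $z_1-z_2$ sees only the
sum of the two sides, and that sum changes its rate of growth abruptly.

Fix a smooth function $\chi:\mathbb R\to[-1,1]$ with
$\chi(t)=\operatorname{sgn}t$ for $|t|\geq1$. Writing $s=x+y$, put
$$
u(s)=s^{1/3}\sin s^{2/3},\qquad
\psi(x,y)=u(s)\,\chi\Bigl(\frac{x-y}{s^{1/3}}\Bigr)\quad\text{for }s>1,
$$
and put $\psi=0$ for $s\leq1$. Let $G$ be the completion of
$\mathbb C[z_1,z_2]$ in which the monomials are orthogonal and
$$
\|z_1^iz_2^j\|^{-2}=\binom{i+j}{i}e^{\psi(i,j)}.
$$
Let $M\subseteq G$ be the submodule generated by $z_1(z_1-z_2)$ and
$z_2(z_1-z_2)$. It has degree $2$, and $M_k=\{f\in\A_k:f(1,1)=0\}$ for
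$k\geq2$.

\begin{thm}\label{exThm}
$G$ is a graded completion, and it is $p$-essentially normal for every
$p>6$. If $H=G/M$ and $r\geq1$, then $H_{\geq r}$ is not strongly
equivalent to any $G$-quotient. In particular, $(*)$ is false.
\end{thm}

\begin{proof}
{\em The module $G$.} We have
\begin{equation}\label{exEq1}
u'(s)=\tfrac23\cos s^{2/3}+O(s^{-2/3}),\qquad u''(s)=O(s^{-1/3}).
\end{equation}
The derivatives of $\chi((x-y)s^{-1/3})$ vanish unless
$|x-y|\leq s^{1/3}$. So those of first order are $O(s^{-1/3})$, and
those of second order are $O(s^{-2/3})$. It follows that for $s\geq2$
the first derivatives of $\psi$ are bounded, and its second derivatives
are $O(s^{-1/3})$.

In the basis of normalized monomials we have $Z_l=X_l\Delta_l$, where
$(X_1,X_2)$ is the $2$-shift and $\Delta_l$ is diagonal with entries
$\exp\frac12(\psi(\alpha)-\psi(\alpha+\varepsilon_l))$; here
$\varepsilon_1,\varepsilon_2$ is the usual basis of $\mathbb Z^2$. The
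$\Delta_l$ are bounded and invertible. Hence the $Z_l$ are bounded, and
$Z_1G+Z_2G=X_1G+X_2G=G_{\geq1}$ is closed.

The commutator $[\Delta_l,X_m]$ maps the $(k+1)$-dimensional space
$\A_k$ into $\A_{k+1}$ with norm $O(k^{-1/3})$, so it lies in $\Sch^p$
for $p>6$. The commutators $[X_l^*,X_m]$ lie in $\Sch^p$ for $p>2$
\cite[Proposition 5.3]{arvSub}. By the Leibniz rule,
$[Z_l^*,Z_m]\in\Sch^p$ for $p>6$.

{\em Evaluation at $(1,1)$.} The squared norm of the functional
$f\mapsto f(1,1)$ on $\A_k$ is
$$
\kappa_k=\sum_{i+j=k}\binom ki e^{\psi(i,j)}.
$$
Let $\delta_k=2^{-k}\sum_{|i-j|<k^{1/3}}\binom ki$. Since
$\binom ki=O(2^kk^{-1/2})$, we have $\delta_k=O(k^{-1/6})$. The terms of
$\kappa_k$ with $|i-j|\geq k^{1/3}$ pair off under $i\leftrightarrow j$,
and they add up to $(1-\delta_k)2^k\cosh u(k)$. In the remaining terms,
$e^{\psi}\leq2\cosh u(k)$. Therefore
\begin{equation}\label{exEq2}
\kappa_k=2^k\cosh u(k)\,(1+o(1)).
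\end{equation}
Since $u'$ is bounded, $\kappa_k/\kappa_{k+1}$ is bounded away from $0$.

{\em Isomorphisms onto $H_{\geq r}$.} Let $H'=(G\otimes E')/M'$ now be an
arbitrary $G$-quotient, with operators $T_1',T_2'$, and let
$U:H'\to H_{\geq r}$ be a degree-preserving isomorphism. For $v\in E'$,
let $\lambda(v)$ be the value at $(1,1)$ of a polynomial in $\A_r$ that
represents $U[1\otimes v]$. This defines a linear functional on $E'$,
because the elements of $M_r$ vanish at $(1,1)$.

Let $k\geq1$ and $\xi\in\A_k\otimes E'$. Since $U$ is a homomorphism,
$U[\xi]$ is represented by a polynomial in $\A_{k+r}$ whose value at
$(1,1)$ is $\lambda(\xi(1,1))$. Since $U$ is bijective, $\lambda\neq0$
and $M'_k$ is the kernel of $\xi\mapsto\lambda(\xi(1,1))$. Thus $H'_k$
is one-dimensional, and
$$
\|[\xi]\|^2=\frac{|\lambda(\xi(1,1))|^2}{\|\lambda\|^2\kappa_k},\qquad
\|U[\xi]\|^2=\frac{|\lambda(\xi(1,1))|^2}{\kappa_{k+r}}.
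$$
Consequently $U^*U$ acts on $H'_k$ as the scalar
$b_k=\|\lambda\|^2\kappa_k/\kappa_{k+r}$, and $T_1'$ maps $H'_k$ to
$H'_{k+1}$ with norm $(\kappa_k/\kappa_{k+1})^{1/2}$. Both quantities
are bounded away from $0$.

Suppose that $U$ is strong. Then $U^*UT_1'=U^*T_1U\equiv T_1'U^*U$,
which forces $b_{k+1}-b_k\to0$. Hence
\begin{equation}\label{exEq3}
\frac{b_k}{b_{k+1}}
=\frac{\kappa_k\,\kappa_{k+r+1}}{\kappa_{k+1}\,\kappa_{k+r}}
\longrightarrow1.
\end{equation}

Let $k$ run through the integer parts of the numbers $(2\pi m)^{3/2}$,
$m=1,2,\dots$. At these numbers $u=0$ and $u'=h$, where $h=2/3$. By
(\ref{exEq1}), along a subsequence $u(k)$ converges to some
$a\in\mathbb R$, and $u(k+i)\to a+ih$ for each fixed $i$. By
(\ref{exEq2}), the ratio in (\ref{exEq3}) then converges to
$$
\frac{\cosh a\,\cosh(a+(r+1)h)}{\cosh(a+h)\,\cosh(a+rh)}
=\frac{\cosh(2a+(r+1)h)+\cosh((r+1)h)}
      {\cosh(2a+(r+1)h)+\cosh((r-1)h)}>1.
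$$
This contradicts (\ref{exEq3}).
\end{proof}

\begin{rem}[Ungraded isomorphisms]\label{exRem1}
One cannot rescue $(*)$ by allowing strong isomorphisms
$U:H'\to H_{\geq r}$ that do not preserve degree. Both modules are
generated by their parts of degree $0$, so neither $U$ nor $U^{-1}$ can
lower degree. Hence the block diagonal part $U_0$ of $U$ is invertible.
It is the average of $U$ over the circle actions that define the
gradings. So $U_0$ is a homomorphism, and $U_0^*T_j-T_j'U_0^*$ is
compact, being an average of unitary translates of $U^*T_j-T_j'U^*$.
Thus $U_0$ would be a degree-preserving strong isomorphism.
\end{rem}

\begin{rem}[Two further consequences]\label{exRem2}
By Theorems \ref{exThm} and \ref{liThm} (i), $H$ is not essentially
normal. The quotient of $G$ by the single linear relation $z_1-z_2$
agrees with $H$ in degrees $\geq2$, so it is not essentially normal
either. This is the negative answer to Problem B.

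Also, the proof of Theorem \ref{exThm} applies without change to any
proper graded submodule of finite codimension in $H$, since such a
submodule begins in some degree $r\geq1$ and agrees with $H$ in large
degrees. And $H$ itself, whose homogeneous spaces have dimensions
$1,2,1,\dots$, is not isomorphic to the quotient by a submodule of
degree at most $1$: for such a quotient, the dimensions $1,2$ would be
followed by $3$. So in the graded category $H$ has no linearization, and
the existence clause of \cite[Corollary 8.4]{arvQuot} needs the same
correction as $(*)$.
\end{rem}

\begin{thebibliography}{DFT26}

\bibitem[Arv98]{arvSub}
W.~Arveson.
\newblock Subalgebras of $C^*$-algebras III: Multivariable operator
theory.
\newblock {\em Acta Math.}, 181:159--228, 1998.

\bibitem[Arv07]{arvQuot}
W.~Arveson.
\newblock Quotients of standard Hilbert modules.
\newblock {\em Trans. Amer. Math. Soc.}, 359:6027--6055, 2007.
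\newblock arXiv:math/0502388.

\bibitem[BD26]{bruceDorOn}
C.~Bruce and A.~Dor-On.
\newblock A proof of the Arveson--Douglas conjecture.
\newblock Preprint, 2026. arXiv:2611.37464.

\bibitem[DFT26]{dft}
L.~Ding, X.~Fang, and X.~Tang.
\newblock The homogeneous Arveson--Douglas theorem.
\newblock Preprint, 2026. arXiv:2611.41335.

\bibitem[DS08]{dougSar}
R.~G. Douglas and J.~Sarkar.
\newblock Essentially reductive weighted shift Hilbert modules.
\newblock 2008. arXiv:0807.3922.

\bibitem[EG84]{eisGoto}
D.~Eisenbud and S.~Goto.
\newblock Linear free resolutions and minimal multiplicity.
\newblock {\em J. Algebra}, 88:89--133, 1984.

\bibitem[Sha11]{shalit}
O.~M. Shalit.
\newblock Stable polynomial division and essential normality of graded
Hilbert modules.
\newblock {\em J. London Math. Soc.}, 83:273--289, 2011.
\newblock arXiv:1003.0502.

\end{thebibliography}

\end{document}
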